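\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[top=3cm,bottom=3cm,right=2.2cm,left=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fR}{\mathfrak{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
\large\textbf{A SHORT PROOF OF THE PIECEWISE DETERMINISTIC LIMIT FOR A
MULTISCALE SPATIAL GENE NETWORK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
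\end{center}

\begin{abstract}
We study a Markovian gene network in which an abundant species reacts and
diffuses on a fine grid, while a rare species reacts on finitely many
macroscopic regions. Debussche and Nguepedja Nankep showed that it converges to
a reaction-diffusion equation with randomly switching coefficients. We give a
short, self-contained proof of their theorem. Once the times and types of the
slow reactions are prescribed, only a law of large numbers remains to be
proved, and Fatou's lemma then removes the prescription. The argument needs no
tightness, martingale problem, coupling or truncation of the rates. It gives
convergence in the supremum norm, and in total variation for the rare species.
\end{abstract}

\section{Introduction}

The copy numbers of the molecules in a cell differ by several orders of
magnitude, and the molecules are seldom evenly spread. A Markov chain recording
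every reaction and every displacement describes this faithfully, but is costly
to simulate. A reaction-diffusion equation is much cheaper, but erases the
noise produced by rare species such as genes. Hybrid models keep random jumps
for the rare species only. They are piecewise deterministic Markov processes
(PDMPs), whose theory is due to Davis \cite{Dav84,Dav93} in finite dimension;
see \cite{BR11} for infinite dimension.

To justify a simplified model, one derives it as a limit of the chain. With a
single scale the limit is deterministic. This was shown by Kurtz \cite{Kur70}
for well-stirred systems and by Arnold and Theodosopulu \cite{AT80} in the
presence of diffusion. Blount \cite{Blo92} reached the supremum norm, assuming
only that the number $\mu$ of molecules per site is large compared with the
logarithm of the number $N$ of sites.

For well-stirred systems with two scales, PDMP limits were obtained in
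\cite{CDMR12} through martingale problems. Huguet \cite{Hug25} has since found
a simpler argument in that setting. He couples the chain with its limit through
Poisson random measures, proves an $L^1$ estimate for bounded rates, and
concludes by truncation. Among spatial models with two scales, those in which
the rare species is attached to each site have a deterministic limit
\cite{DN19,DH26}, and a particle model in continuous space leads to
measure-valued PDMPs \cite{PV20}.

Debussche and Nguepedja Nankep \cite{DN20} treat the case where the rare
species lives on a fixed number of macroscopic regions. Their main result,
\cite[Theorem 3.1]{DN20}, is convergence to an infinite dimensional PDMP under
Blount's condition. Their proof is the only one we know. It truncates the
rates, proves tightness, identifies the limit points by means of an auxiliary
process and regularized test functions, and proves uniqueness for the limiting
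martingale problem by differentiating the PDMP semigroup. The control of the
fast noise is taken from \cite{Blo92,DN19}.

We prove the same theorem directly. Call \emph{schedule} the list of the times
and types of the slow reactions. The law of the chain and the law of the PDMP
are both integrals over schedules, with the same explicit weight. For a fixed
schedule the limit is deterministic, and a law of large numbers gives it.
Fatou's lemma turns this into a lower bound for the limit of the laws. Since
the PDMP does not explode, the lower bound has total mass one, so it is the
limit. As no upper bound is ever needed, unbounded rates cause no trouble. We
also prove the law of large numbers in full. Apart from textbook facts, the
only result we quote is Bernstein's inequality for martingales.

Several ingredients are borrowed. The weight is the classical likelihood of a
marked point process \cite{Jac75}, and the use of Fatou's lemma is the one
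behind Scheff\'e's theorem \cite{Sch47}. Passing from one slow jump to the next
with a fluid limit in between is a known strategy in finite dimension; see for
instance \cite{Bor12}. In the law of large numbers, the stopping time, the
martingale attached to a space-time point, the bound on its bracket and the
time grid of mesh $N^{-2}$ come from Blount \cite{Blo92}. We shorten his
argument by the elementary inequality \eqref{reverse}, which replaces a second
martingale estimate between grid times.

Section \ref{s2} describes the chain and its limit and states the law of large
numbers. Section \ref{s3} states the main theorem and deduces it from that law.
Section \ref{s4} proves the law of large numbers. It ends with a complement on
a positivity defect of the model that was pointed out in \cite{DN20}.

\section{Modeling and asymptotics}\label{s2}

\subsection{Notation}

Functions on $I=[0,1]$ are $1$-periodic. An integer $k\ge1$ is fixed and $N$
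runs through its multiples. The \emph{sites} are $I_j=[(j-1)/N,j/N)$, with $j$
taken modulo $N$, and $\1_j$ is the indicator of $I_j$. The \emph{macrosites}
are $J_\ell=[(\ell-1)/k,\ell/k)$, $1\le\ell\le k$, and $\ell_j$ is defined by
$I_j\subset J_{\ell_j}$. We close these intervals on the left so that step
functions are c\`adl\`ag.

Let $\H^N$ be the space of functions $f$ with a constant value $f_j$ on each
$I_j$, and let $P_N$ be the projection onto $\H^N$ given by averaging over
sites. Let $B$ be the closure of $\bigcup_N\H^N$ for the supremum norm
$\|\cdot\|$. This separable Banach space contains the space $C(I)$ of
continuous periodic functions, and embeds continuously in the Skorohod space
$D(I)$. We set
\[
K=\Z^k,\qquad E=B\times K,\qquad
\|(\alpha,\nu)\|=\|\alpha\|+\max_\ell|\nu_\ell|.
\]
Operator norms are also written $\|\cdot\|$. The path space $D([0,T];E)$
carries the Skorohod topology. A process that is killed or explodes is sent to
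a cemetery point, at infinite distance from every state.

On $\H^N$ we put $(\Delta_Nf)_j=N^2(f_{j-1}-2f_j+f_{j+1})$. The heat semigroups
\[
S(t)=e^{t\Delta},\qquad S_N(t)=e^{t\Delta_N}P_N
\]
average against symmetric probability kernels, so they are contractions of $B$.

\subsection{Infinite dimensional piecewise deterministic processes}\label{s22}

The PDMPs considered here are specified by flows $\phi_\nu(t,\alpha)$, a finite
set $\cC$ of \emph{channels}, and for each $c\in\cC$ a rate $q_c$ and a jump
map $\Theta_c$. Put $\Lambda=\sum_cq_c$. From $(\alpha,\nu)$, the process
$v=(v_C,v_D)$ follows the curve $z(t)=(\phi_\nu(t,\alpha),\nu)$. No channel
fires before time $t$ with probability $\exp(-\int_0^t\Lambda(z(s))\,ds)$, and
the first firing is that of $c$ and occurs in $dt$ with probability
\begin{equation}\label{firstjump}
q_c(z(t))\exp\Big(-\int_0^t\Lambda(z(s))\,ds\Big)\,dt .
\end{equation}
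The process then starts afresh from $\Theta_c(z(t))$.

\begin{assumption}\label{A1}
Almost surely, $v$ has finitely many firings in each bounded time interval.
\end{assumption}

In \cite{DN20} the number of firings is required to have a finite mean, which
is stronger.

\subsection{The multiscale stochastic spatial network}\label{s23}

We recall the model of \cite[Section 2.3]{DN20}. A state is a pair
$(\alpha,\nu)\in\H^N\times K$. Here $\mu\alpha_j$ is the amount of the abundant
species $C$ in $I_j$, with $\mu=\mu(N)$, and $\nu_\ell$ is the amount of the
rare species $D$ in $J_\ell$. There are finitely many reactions $r$, each with
a polynomial $\lambda_r$ in two variables and integers $\gamma_r^C,\gamma_r^D$.
They are divided into a fast set $\fR_f$ and a slow set $\fR_s$. In the
notation of \cite{DN20}, $\fR_f=\fR_C\cup S_1$ and
$\fR_s=(\fR_{DC}\setminus S_1)\cup\fR_D$. Reactions involving a single species
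are the special cases where $\lambda_r$ depends on one variable only.

\medskip\noindent\textbf{\textit{Fast transitions.}} These leave $\nu$
unchanged. For each site $j$ and each $r\in\fR_f$,
\begin{equation}\label{fast}
\begin{aligned}
\alpha&\longrightarrow\alpha+\mu^{-1}\gamma_r^C\1_j
&&\text{at rate }\mu\lambda_r(\alpha_j,\nu_{\ell_j}),\\
\alpha&\longrightarrow\alpha+\mu^{-1}(\1_{j\pm1}-\1_j)
&&\text{at rate }\mu N^2\alpha_j\text{ for each sign.}
\end{aligned}
\end{equation}

\noindent\textbf{\textit{Slow transitions.}} Let
$\cC=\fR_s\times\{1,\dots,k\}$. Each $r\in\fR_s$ comes with positive continuous
functions $a^r,b^r$ on $[0,1]$, not necessarily periodic. The channel
$c=(r,\ell)$ fires at rate
\begin{equation}\label{slowrate}
q_c(\alpha,\nu)=\lambda_r\Big(\int_{J_\ell}a^r(x)\alpha(x)\,dx,\ \nu_\ell\Big)
\end{equation}
and, with $(\mathbf e_\ell)$ the canonical basis of $\Z^k$, sends the state to
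\[
\Theta_c^N(\alpha,\nu)=\big(\alpha+\mu^{-1}\gamma_r^CP_N(b^r\1_{J_\ell}),\
\nu+\gamma_r^D\mathbf e_\ell\big).
\]
The functions $q_c$ do not depend on $N$ and are Lipschitz on bounded subsets
of $E$. We fix $\Gamma\ge1$, independent of $N$, such that every transition,
fast or slow, moves $\alpha$ by at most $\Gamma/\mu$ in norm.

\medskip
Let $u^N=(u_C^N,u_D^N)$ be the Markov chain with these transitions and let
$\zeta_N\le\infty$ be its explosion time. As in \cite{DN20}, it is understood
that the chain and its limit are well defined: the rates are nonnegative at
every state that can be reached. Section \ref{s44} returns to this point.

\subsection{Convergence tools}

\subsubsection{The limiting process}

The mean increment per unit time of the transitions \eqref{fast} is
$\Delta_N\alpha+F(\alpha,\nu)$, where
\[
F(y,d)=\sum_{r\in\fR_f}\gamma_r^C\lambda_r(y,d),\qquad
F(\alpha,\nu)(x)=F(\alpha(x),\nu_\ell)\quad\text{for }x\in J_\ell .
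\]

\begin{assumption}\label{A2}
There is $\rho_1>0$ such that, for all $d$, $F(0,d)\ge0$ and $F(y,d)<0$ for
$y>\rho_1$.
\end{assumption}

For $\nu\in K$ and nonnegative $\alpha\in C(I)$, the equation
\begin{equation}\label{mild}
\phi_\nu(t,\alpha)=S(t)\alpha+\int_0^tS(t-s)F(\phi_\nu(s,\alpha),\nu)\,ds
\end{equation}
then has a unique solution in $C(\R_+;C(I))$, and it is nonnegative. Let us
recall why it is global. Take $\rho>\max(\rho_1,\|\alpha\|)$ and $\kappa>0$
such that the functions $y\mapsto F(y,\nu_\ell)+\kappa y$ are nondecreasing on
$[0,\rho]$. They map $[0,\rho]$ into $[0,\kappa\rho]$, so the Picard iterates
for $\partial_tw=(\Delta-\kappa)w+(F(w,\nu)+\kappa w)$ stay between $0$ and
$\rho$.

The limiting process $v$ is the PDMP of Section \ref{s22} with the flows
\eqref{mild}, the rates \eqref{slowrate} and the jump maps
$\Theta_{(r,\ell)}(\alpha,\nu)=(\alpha,\nu+\gamma_r^D\mathbf e_\ell)$.

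\subsubsection{The fast dynamic}

\begin{theorem}\label{lln}
Let Assumption \ref{A2} hold and let $\mu^{-1}\log N\to0$. Let $z^N$ be a chain
with the transitions \eqref{fast} only. Suppose that $z^N(0)\to(\alpha,\nu)$ in
probability, where $\alpha\in C(I)$ is nonnegative and $\nu\in K$. Then, for
every $T>0$,
\[
\sup_{t\le T}\big\|z^N(t)-(\phi_\nu(t,\alpha),\nu)\big\|\longrightarrow0
\quad\text{in probability.}
\]
\end{theorem}

This is a version of Blount's theorem in which the reaction term may be
discontinuous in space. We prove it in Section \ref{s4}.

\section{The piecewise deterministic limit}\label{s3}

\begin{theorem}[Hybrid limit]\label{main}
Let $v$ start from $v_0\in C(I)\times K$, with a nonnegative first component,
and let Assumptions \ref{A1} and \ref{A2} hold. Suppose that, as $N\to\infty$,
\begin{itemize}
\item[(i)] $\mu\to\infty$ and $\mu^{-1}\log N\to0$;
\item[(ii)] $\|u^N(0)-v_0\|\to0$ in probability.
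\end{itemize}
Then, for every $T>0$, we have $\P(\zeta_N>T)\to1$ and
\begin{equation}\label{conv}
\E\big[G(u^N);\,\zeta_N>T\big]\longrightarrow\E\,G(v)
\end{equation}
for every bounded Borel function $G$ on $D([0,T];E)$ that is continuous for the
distance $\sup_{t\le T}\|w(t)-w'(t)\|$. In particular, however $u^N$ is defined
on $\{\zeta_N\le T\}$,
\[
u^N\Longrightarrow v\quad\text{in }D([0,T];E)
\text{ and in }D([0,T];D(I)\times K).
\]
\end{theorem}

The last assertion follows from \eqref{conv}, because uniform convergence
implies Skorohod convergence, in time as well as in space. It contains
\cite[Theorem 3.1]{DN20}, where the initial concentration is taken in $C^2(I)$.
We now fix $T$ and prove the first two assertions.

\subsection{Decomposition along the slow reactions}

A \emph{schedule} is a finite, possibly empty, list
\[
\sigma=\big((t_1,c_1),\dots,(t_n,c_n)\big),\qquad
0<t_1<\dots<t_n<T,\quad c_i\in\cC .
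\]
The set $\Sigma$ of schedules carries the measure $d\sigma$ that is Lebesgue
measure in the times and counting measure in $n$ and in the channels. The empty
list has mass one.

Let $u^{N,\sigma}$ be the process that starts from $u^N(0)$ and makes only the
fast transitions, except that at each time $t_i$ it is moved by
$\Theta^N_{c_i}$. If $q_{c_i}$ vanishes at its position just before $t_i$, it
is killed instead. Define the deterministic path $v^\sigma$ in the same way
from $v_0$, the flows $\phi_\nu$ and the maps $\Theta_{c_i}$. The weight of a
path $w\in D([0,T];E)$ is
\[
W_\sigma(w)=\prod_{i=1}^nq_{c_i}\big(w(t_i^-)\big)\,
\exp\Big(-\int_0^T\Lambda(w(s))\,ds\Big).
\]
On paths that reach the cemetery by time $T$, we set $W_\sigma$ and the
products $GW_\sigma$ below equal to $0$.

\begin{lemma}\label{decomp}
For every Borel function $G\ge0$ on $D([0,T];E)$,
\[
\E\,G(v)=\int_\Sigma(GW_\sigma)(v^\sigma)\,d\sigma,\qquad
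\E\big[G(u^N);\,\zeta_N>T\big]
=\int_\Sigma\E\big[(GW_\sigma)(u^{N,\sigma})\big]\,d\sigma .
\]
\end{lemma}

\begin{proof}
By Assumption \ref{A1}, the firings of $v$ in $[0,T]$ almost surely form a
schedule $\sigma$, and then $v=v^\sigma$. Multiply the expressions
\eqref{firstjump} for the successive firings and the probability of no firing
in $(t_n,T]$. This shows that the schedule has density $W_\sigma(v^\sigma)$,
which is the first formula.

For the second, condition on $u^N(0)$. On $\{\zeta_N>T\}$, the path of $u^N$ is
determined by the finite list of the times and types of all its transitions.
For the same reason as above, this list has density
\[
\Big(\prod\text{rates of the listed transitions, just before they occur}\Big)
\exp\Big(-\int_0^T\text{total rate}\;ds\Big).
\]
Split the list into its slow part $\sigma$ and its fast part. Since coinciding
times form a null set, the reference measure is the product of $d\sigma$ and
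its analogue for the fast part. The factors containing slow rates make up
$W_\sigma$. Where $W_\sigma>0$, the other factors are exactly the density of
the list of fast transitions of $u^{N,\sigma}$. Integrating over the fast part
first, by Tonelli's theorem, gives the formula.
\end{proof}

\subsection{Convergence for a fixed schedule}

\begin{lemma}\label{fixed}
If $W_\sigma(v^\sigma)>0$, then
$\sup_{t\le T}\|u^{N,\sigma}(t)-v^\sigma(t)\|\to0$ in probability.
\end{lemma}

\begin{proof}
If $\sigma$ is empty, this is Theorem \ref{lln}. Otherwise, that theorem gives
uniform convergence on $[0,t_1)$, hence also
$u^{N,\sigma}(t_1^-)\to v^\sigma(t_1^-)$ in probability. The rate $q_{c_1}$ is
continuous and positive at $v^\sigma(t_1^-)$, so the probability of being
killed at $t_1$ tends to $0$. The map $\Theta^N_{c_1}$ is within $\Gamma/\mu$
of the translation $\Theta_{c_1}$. Therefore
$u^{N,\sigma}(t_1)\to v^\sigma(t_1)$ in probability, and Theorem \ref{lln}
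applies again from time $t_1$. After $n+1$ such steps we reach $T$.
\end{proof}

\subsection{Conclusion}

Let $G$ be as in Theorem \ref{main}. We may assume that $0\le G\le1$. For every
$\sigma\in\Sigma$,
\begin{equation}\label{pointwise}
\liminf_{N}\E\big[(GW_\sigma)(u^{N,\sigma})\big]\ge(GW_\sigma)(v^\sigma).
\end{equation}
This is trivial if $W_\sigma(v^\sigma)=0$. If not, note that $GW_\sigma$ is
continuous for the uniform distance, because the $q_c$ are Lipschitz on bounded
sets. By Lemma \ref{fixed}, the nonnegative variables
$(GW_\sigma)(u^{N,\sigma})$ converge in probability to the constant
$(GW_\sigma)(v^\sigma)$, and \eqref{pointwise} follows.

Integrate \eqref{pointwise} over $\Sigma$. Fatou's lemma and Lemma \ref{decomp}
give
\[
\liminf_N\E\big[G(u^N);\,\zeta_N>T\big]\ge\E\,G(v).
\]
The choice $G=1$ shows that $\P(\zeta_N>T)\to1$. Replacing $G$ by $1-G$ then
gives $\limsup_N\E[G(u^N);\zeta_N>T]\le\E\,G(v)$. Theorem \ref{main} is proved.
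\hfill$\blacksquare$

\begin{remark}
The law of $u_D^N$ on $[0,T]$ converges to that of $v_D$ in total variation.
Indeed, the densities $f_N(\sigma)=\E\,W_\sigma(u^{N,\sigma})$ and
$f(\sigma)=W_\sigma(v^\sigma)$ of the schedules satisfy $\liminf f_N\ge f$ and
$\int f_N\le1=\int f$. By dominated convergence,
$\int|f_N-f|\le2\int(f-f_N)^+\to0$. The discrete component is a function of the
schedule and of its initial value, and $\P(u_D^N(0)=v_D(0))\to1$.
\end{remark}

\section{The law of large numbers for the fast dynamic}\label{s4}

We prove Theorem \ref{lln} by comparing two Duhamel formulas. Their difference
contains a discretization error and a noise term, which we estimate in turn.

\subsection{Convergence of the heat semigroups}

\begin{lemma}\label{heat}
As $N\to\infty$, $\int_0^T\|S_N(t)-S(t)\|\,dt\to0$, and
$\sup_{t\le T}\|S_N(t)\alpha-S(t)\alpha\|\to0$ for every $\alpha\in C(I)$.
\end{lemma}

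\begin{proof}
Let $\psi_m(x)=e^{2\pi\mathrm imx}$ and $\psi_{m,N}=\sum_j\psi_m(j/N)\1_j$. The
$\psi_{m,N}$ with $-N/2<m\le N/2$ form an $L^2$-orthonormal basis of the
complexification of $\H^N$. For these $m$,
\[
\Delta_N\psi_{m,N}=-\beta_{m,N}\psi_{m,N},\qquad
\beta_{m,N}=4N^2\sin^2(\pi m/N)\ge16m^2 .
\]
Since $P_N$ is the orthogonal projection onto $\H^N$, we have for $t>0$
\[
S_N(t)f=\sum_{-N/2<m\le N/2}e^{-\beta_{m,N}t}\langle f,\psi_{m,N}\rangle
\psi_{m,N},\qquad
S(t)f=\sum_{m\in\Z}e^{-4\pi^2m^2t}\langle f,\psi_m\rangle\psi_m .
\]
For fixed $m$, $\psi_{m,N}\to\psi_m$ uniformly and $\beta_{m,N}\to4\pi^2m^2$.
So the first series converges term by term to the second in operator norm, and
its $m$-th term has norm at most $e^{-16m^2t}$. Hence $\|S_N(t)-S(t)\|\to0$ for
each $t>0$. This norm is at most $2$, and the first claim follows by dominated
convergence.

The second claim holds for $\alpha=\psi_m$, because for $t\le T$
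\[
\|S_N(t)\psi_m-S(t)\psi_m\|\le2\|\psi_{m,N}-\psi_m\|+T|\beta_{m,N}-4\pi^2m^2| .
\]
It extends to $C(I)$, since trigonometric polynomials are dense and the
operators are contractions.
\end{proof}

\subsection{The stochastic convolution}

Conditioning on an event of probability tending to one, we may assume that
$\|z^N(0)-(\alpha,\nu)\|<1$. Then $z^N=(z_C^N,\nu)$. Put
$z_C(t)=\phi_\nu(t,\alpha)$ and
\[
R=1+\sup_{t\le T}\|z_C(t)\|,\qquad
\tau=T\wedge\inf\big\{t\ge0:\|z_C^N(t)-z_C(t)\|\ge1\big\}.
\]
Before $\tau$ we have $\|z_C^N\|\le R$. The rates are therefore bounded for
fixed $N$, and there are finitely many jumps in $[0,\tau]$.

Index the transitions \eqref{fast} by $h$. Let $\xi_h\in\H^N$ be the increment
of $h$, let $g_h(s)$ be its rate at time $s$, and let $n_h(t)$ count its
occurrences up to time $t$. The processes
$Z_h(t)=n_h(t\wedge\tau)-\int_0^{t\wedge\tau}g_h(s)\,ds$ are orthogonal square
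integrable martingales, with predictable brackets
$\int_0^{t\wedge\tau}g_h(s)\,ds$. Since
$\sum_hg_h\xi_h=\Delta_Nz_C^N+F(z_C^N,\nu)$, variation of constants gives, for
$t\le\tau$,
\begin{equation}\label{duhamel}
z_C^N(t)=S_N(t)z_C^N(0)+\int_0^tS_N(t-s)F(z_C^N(s),\nu)\,ds+Y^N(t),
\end{equation}
where
\[
Y^N(t)=\sum_h\int_0^tS_N(t-s)\xi_h\,dZ_h(s),\qquad 0\le t\le T.
\]

We use Bernstein's inequality in the following form
(\cite[Lemma 2.1]{vdG95}; see \cite{Fre75} for discrete time). \emph{Let $M$ be
a c\`adl\`ag square integrable martingale on $[0,t]$ with $M(0)=0$, with jumps
of size at most $a$, and with predictable bracket $\langle M\rangle_t\le b$,
where $a$ and $b$ are constants. Then, for $\varepsilon>0$,}
\begin{equation}\label{bernstein}
\P\Big(\sup_{s\le t}|M(s)|>\varepsilon\Big)
\le2\exp\Big(-\frac{\varepsilon^2}{2(a\varepsilon+b)}\Big).
\end{equation}

\begin{lemma}\label{noise}
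$\sup_{t\le T}\|Y^N(t)\|\to0$ in probability.
\end{lemma}

\begin{proof}
Fix a site $i$ and a time $t\in(0,T]$. The process
\[
M^{i,t}(s)=\big[S_N(t-s)Y^N(s)\big]_i
=\sum_h\int_0^s\big[S_N(t-s')\xi_h\big]_i\,dZ_h(s'),\qquad s\le t,
\]
is a martingale with jumps of size at most $\Gamma/\mu$. To bound its bracket,
let $p_j(s)=[S_N(s)\1_j]_i=[S_N(s)\1_i]_j$. This is a probability vector
solving $\dot p=\Delta_Np$, so summation by parts gives
\[
\sum_jp_j^2\le1,\qquad
\frac{d}{ds}\sum_jp_j^2=-2N^2\sum_j(p_{j+1}-p_j)^2 .
\]
Let $V$ be the maximum of
$\sum_{r\in\fR_f}(\gamma_r^C)^2|\lambda_r(y,\nu_\ell)|$ over $|y|\le R$ and
$1\le\ell\le k$. Reading the increments and the rates in \eqref{fast}, we get
\[
\langle M^{i,t}\rangle_t\le\frac1\mu\int_0^t
\Big(V\sum_jp_j^2+2RN^2\sum_j(p_{j+1}-p_j)^2\Big)ds\le\frac{VT+R}{\mu}.
\]

Next, $\|\Delta_N\|\le4N^2$ yields $\|f-S_N(\delta)f\|\le4N^2\delta\|f\|$ for
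$f\in\H^N$. Hence
\begin{equation}\label{reverse}
\|f\|\le2\|S_N(\delta)f\|\qquad\text{for }f\in\H^N,\quad0\le\delta\le1/(8N^2).
\end{equation}
Cut $[0,T]$ into $\lceil8N^2T\rceil$ equal intervals. If $s$ lies in the
interval with right endpoint $t$, then \eqref{reverse} gives
$\|Y^N(s)\|\le2\max_i|M^{i,t}(s)|$. We apply \eqref{bernstein} to each site $i$
and each right endpoint $t$, and sum. For $0<\varepsilon\le1$,
\[
\P\Big(\sup_{s\le T}\|Y^N(s)\|>2\varepsilon\Big)
\le2N\lceil8N^2T\rceil
\exp\Big(-\frac{\mu\varepsilon^2}{2(\Gamma+VT+R)}\Big).
\]
This tends to $0$ because $\mu/\log N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{lln}}

Let $L$ bound $|F(y,\nu_\ell)|$ and $|\partial_yF(y,\nu_\ell)|$ for $|y|\le R$
and $1\le\ell\le k$. Subtracting \eqref{mild} from \eqref{duhamel}, we obtain
for $t\le\tau$
\[
\|z_C^N(t)-z_C(t)\|\le\eta_N+L\int_0^t\|z_C^N(s)-z_C(s)\|\,ds,
\]
where
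\[
\eta_N=\|z_C^N(0)-\alpha\|+\sup_{t\le T}\|S_N(t)\alpha-S(t)\alpha\|
+L\int_0^T\|S_N(t)-S(t)\|\,dt+\sup_{t\le T}\|Y^N(t)\| .
\]
By Lemmas \ref{heat} and \ref{noise}, $\eta_N\to0$ in probability. Gronwall's
lemma gives $\sup_{t\le\tau}\|z_C^N(t)-z_C(t)\|\le e^{LT}\eta_N$. If $\tau<T$,
right continuity forces $\|z_C^N(\tau)-z_C(\tau)\|\ge1$. So $\tau=T$ whenever
$e^{LT}\eta_N<1$, and the theorem follows. \hfill$\blacksquare$

\subsection{A complement on positivity}\label{s44}

The proof of Theorem \ref{main} is complete, and this subsection only concerns
the formulation of the model. It is observed in \cite[Section 2.3]{DN20} that a
slow reaction may push some $\alpha_j$ below zero. It may also leave a fraction
of a molecule on a site, which a diffusion then overdraws. The rate
$\mu N^2\alpha_j$ would then be negative, contrary to the convention of Section
\ref{s23}. A natural correction is to evaluate all rates at $(\alpha^+,\nu)$
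instead of $(\alpha,\nu)$, keeping the same increments. The new rates are
nonnegative if, for example, $\lambda_r\ge0$ on $\R_+\times\N$ and $u_D^N$
stays in $\N^k$.

\begin{proposition}
Suppose that $u_C^N(0)\ge0$ and that $\lambda_r(0,\cdot)=0$ for each
$r\in\fR_f$ with $\gamma_r^C<0$. Then Theorem \ref{main} also holds for the
corrected chain, with the same limit.
\end{proposition}

\begin{proof}
The corrected slow rates are Lipschitz on bounded sets and agree with the old
ones along $v$, since $v_C\ge0$. So Section \ref{s3} is unchanged, provided
that Theorem \ref{lln} remains available in Lemma \ref{fixed}.

A fast transition cannot lower a coordinate that is already nonpositive, and no
transition lowers a coordinate by more than $\Gamma/\mu$. For a schedule of
length $n$, we thus have $u_C^{N,\sigma}\ge-\kappa/\mu$ with
$\kappa=(n+1)\Gamma$. It suffices to prove Theorem \ref{lln} for a corrected
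chain with $z_C^N\ge-\kappa/\mu$. Its drift is
$\Delta_N(z_C^N)^++F((z_C^N)^+,\nu)$, and $\|(z_C^N)^+-z_C^N\|\le\kappa/\mu$.
Lemma \ref{noise} is unaffected, and $\eta_N$ acquires the extra term
\begin{equation}\label{extra}
\frac\kappa\mu\int_0^T\big(L+\|\Delta_Ne^{t\Delta_N}\|\big)\,dt .
\end{equation}
Let $U$ be the shift by one site on $\H^N$ and let $A_\pm=U^{\pm1}-\mathrm{Id}$.
These operators commute and $\Delta_N=N^2(A_++A_-)=-N^2A_+A_-$. With $a=N^2t$,
\[
\Delta_Ne^{t\Delta_N}=-N^2(A_+e^{aA_+})(A_-e^{aA_-}),\qquad
A_\pm e^{aA_\pm}=\sum_{m\ge0}e^{-a}\frac{a^m}{m!}\,\frac{m-a}{a}\,U^{\pm m}.
\]
The Poisson law of mean $a$ has variance $a$, so the last sum has norm at most
$a^{-1/2}$ by the Cauchy--Schwarz inequality. Hence
$\|\Delta_Ne^{t\Delta_N}\|\le\min(4N^2,1/t)$. The term \eqref{extra} is
therefore $O(\mu^{-1}\log N)$, which tends to $0$.
\end{proof}

\end{document}
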